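\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\size}[1]{\lVert #1\rVert}
\newcommand{\No}{\mathsf{N}}
\newcommand{\So}{\mathsf{S}}

\title[The joint spectrum of filling invariants]{The joint spectrum of the filling invariants \\ associated to conjugacy in groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gillis and Riley proved that the Dehn function, the annular Dehn function and the conjugator length function are independent invariants of finitely presented groups. We determine how they can be combined. For rational $\alpha,\beta,\gamma\geq 1$, there is a finitely presented group in which they grow like $n^\alpha$, $n^\beta$ and $n^\gamma$ if and only if either $\alpha=\beta=\gamma=1$, or $\alpha\geq 2$ and $\max\{\alpha,\gamma+1\}\leq\beta\leq\alpha\gamma$. The constraint $\beta\geq\gamma+1$ comes from a new general inequality. We also classify the triples $(2^{n^\alpha},2^{n^\beta},n^\gamma)$. All our groups virtually embed in right-angled Artin groups.

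\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 20F65, 20F10, 20F06

\noindent\emph{Key words and phrases:} conjugator length, Dehn function, annular Dehn function, right-angled Artin group
\end{abstract}

\maketitle

\section{Introduction}

In a finitely presented group, a proof that a word is trivial can be drawn as a disc tiled by relators, and a proof that two words are conjugate can be drawn as an annulus. Three functions measure these pictures for inputs of total length at most $n$. The \emph{Dehn function} $\Area(n)$ is the number of tiles needed for discs. The \emph{annular Dehn function} $\Ann(n)$ is the number needed for annuli. The \emph{conjugator length function} $\CL(n)$ is the length needed for conjugating words. They are related as follows.

\begin{thm}[Brick and Corson \cite{BC}]\label{BC}
In every finitely presented group,
\[
\Area(n)\leq\Ann(n)\leq\Area(2\CL(n)+n)\quad\text{and}\quad \CL(n)\lesssim\Ann(n).
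\]
\end{thm}

Here $f\lesssim g$ means that $f(n)\leq Cg(Cn+C)+Cn+C$ for some $C$, and $f\simeq g$ means that $f\lesssim g\lesssim f$. We call $(\Area,\Ann,\CL)$, taken up to $\simeq$, the \emph{triple} of the group.

The main theorem of Gillis and Riley \cite{GR} exhibits groups with the triples
\[
(n^3,n^4,n^2),\qquad (2^n,2^n,n),\qquad (2^n,2^n,n^2),\qquad (2^n,2^{n^2},n^2),
\]
and gives partial information about some further groups. They deduce that no two of the invariants determine the third. We replace this list by a classification, which includes all four triples.

\begin{thm}\label{main}
Let $\alpha,\beta>0$ and $\gamma\geq1$ be rational.
\begin{enumerate}
\item For $\alpha,\beta\geq1$, some finitely presented group has triple $(n^\alpha,n^\beta,n^\gamma)$ if and only if either $\alpha=\beta=\gamma=1$, or
\begin{equation}\label{region}
\alpha\geq2\qquad\text{and}\qquad\max\{\alpha,\gamma+1\}\leq\beta\leq\alpha\gamma .
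\end{equation}
\item Some finitely presented group has triple $(2^{n^\alpha},2^{n^\beta},n^\gamma)$ if and only if $\alpha\leq\beta\leq\alpha\gamma$.
\end{enumerate}
The groups can be chosen to have finite-index subgroups that embed in right-angled Artin groups. The conditions are also necessary for real exponents.
\end{thm}

Theorem~\ref{BC} gives only $\beta\geq\gamma$. The extra power of $n$ comes from a further relationship between the invariants.

\begin{thm}\label{ineq}
Suppose the defining relators of a finitely presented group have length at most $M$, where $M\geq1$. Then for all integers $n,r\geq1$,
\[
\CL(n)\ \leq\ n+2Mr+\CL\big(\lfloor 2M\Ann(n)/r\rfloor\big).
\]
In particular, if $\CL(n)\simeq n^\gamma$ with $\gamma>1$, then $\Ann(n)\gtrsim n^{\gamma+1}$.
\end{thm}

The existence statements come from two families of groups. The first attains this lower bound on $\Ann$, and the second attains the upper bound of Theorem~\ref{BC}.

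\begin{thm}\label{table}
Let $\gamma>1$ and $\lambda\geq1$ be rational. Let $f(n)$ be either $n^\alpha$ with $\alpha\geq2$ rational, or $2^{n^\alpha}$ with $\alpha>0$ rational. There are finitely presented groups with the following invariants, up to $\simeq$.
\begin{center}
\begin{tabular}{lccc}
 & $\Area(n)$ & $\Ann(n)$ & $\CL(n)$\\ \hline
$P_\gamma$ & $n^2$ & $n^{\gamma+1}$ & $n^\gamma$\\
$Q_{f,\lambda}$ & $f(n)$ & $f(n^\lambda)$ & $n^\lambda$
\end{tabular}
\end{center}
Each has a subgroup of index at most two that embeds in a right-angled Artin group and has linear conjugator length function.
\end{thm}

Several results have appeared since \cite{GR}; see \cite{BRS} for a survey. Bridson and Riley \cite{BR} showed that snowflake groups have triples $(n^\alpha,n^\alpha,n)$ for a dense set of $\alpha\geq2$. Der\'e and Vandermeersch \cite{DV} realized $\CL(n)\simeq n^\gamma$ in nilpotent groups for every rational $\gamma\geq2$. Conjugator length functions of finitely generated groups are described in \cite{GMO,Va}. The work closest to ours is that of Gillis and Wagner \cite{GW1,GW2}. They use $S$-machines to prescribe $\Area$ and $\CL$ simultaneously, from a wide class of functions, provided that $\Area(n)\gtrsim n^3$ and $\CL(n)\gtrsim n^2$. Their estimates in \cite{GW1} place $\Ann$ between $\CL^2$ and $\CL^3$, and so do not determine it in the polynomial range.

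We do not use $S$-machines. We let a right-angled Artin group act partially on the configurations of a counter machine, take the stabilizer of a configuration, and adjoin an involution. Conjugacies between involutions then correspond to runs of the machine, and all other conjugacies have short conjugators.

Several ingredients have antecedents. The stabilizers are relatives of the Bestvina--Brady groups \cite{BB}. The use of a free symmetry of the defining complex to produce infinitely many conjugacy classes of torsion is due to Leary and Nucinkis \cite{LN}. Our area estimates push fillings towards a level set, as in \cite{ABDDY}, and let the direction of pushing vary from place to place, as in the colouring method of Chang, Garc\'ia-Mej\'ia and Migliorini \cite{CGM}. They end with a dyadic subdivision like that in \cite{CF}. Conjugator length in Bestvina--Brady groups themselves is computed in \cite{GM}. Olshanskii and Sapir \cite{OS} encoded computation in the conjugacy problem of a group with quadratic Dehn function, by different methods.

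We record two consequences. The first is an analogue for triples of Brady and Bridson's description \cite{BrBr} of the closure of the isoperimetric spectrum.

\begin{cor}
The set of $(\alpha,\beta,\gamma)\in[1,\infty)^3$ for which $(n^\alpha,n^\beta,n^\gamma)$ is the triple of a finitely presented group has closure equal to the union of $\{(1,1,1)\}$ and the region \eqref{region}.
\end{cor}

\begin{proof}
That union is closed and its rational points are dense in it.
\end{proof}

The second bears on Questions 1 and 2 of \cite{GW2}, which ask about the ranges $\CL(n)\not\gtrsim n^2$ and $\Area(n)\not\gtrsim n^3$.

\begin{cor}
For all rational $\alpha\geq2$ and $\gamma\geq1$, there is a finitely presented group with $\Area(n)\simeq n^\alpha$ and $\CL(n)\simeq n^\gamma$.
\end{cor}

\begin{proof}
Take $\beta=\alpha\gamma$ in Theorem~\ref{main}.
\end{proof}

Only countably many triples occur, and we do not decide which irrational points of \eqref{region} are among them. Nor do we compute the annular Dehn functions of the particular groups left open in \cite{GR}.

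\emph{The structure of this article.} Section~\ref{prelim} collects background. Section~\ref{proofmain} deduces Theorem~\ref{main} from Theorems~\ref{ineq} and~\ref{table}, and Section~\ref{secineq} proves Theorem~\ref{ineq}. Section~\ref{construction} associates a group to a machine. Sections~\ref{secdehn} and~\ref{secconj} estimate its invariants. Section~\ref{examples} constructs the machines for Theorem~\ref{table}.

\section{Preliminaries}\label{prelim}

For numerical quantities, $a\ll b$ means that $a\leq Cb$, where $C$ depends only on the group or machine under discussion. We write $a\asymp b$ when $a\ll b\ll a$.

\subsection{Filling functions}
For words $u,u'$ representing conjugate elements, $\CL(u,u')$ is the least length of a word $w$ with $uw=wu'$. The least area of an annular diagram for $u$ and $u'$ is $\Ann(u,u')$. It equals the least area of $uwu'^{-1}w^{-1}$ over all such $w$. The functions $\CL(n)$ and $\Ann(n)$ are the maxima of these quantities over $|u|+|u'|\leq n$. See \cite[\S2]{GR}.

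We use three standard facts.
\begin{itemize}
\item Finite presentability and the Dehn function are quasi-isometry invariants \cite[I.8.24]{BH}.
\item A group with subquadratic Dehn function is hyperbolic, and then its Dehn function and conjugator length function are linear \cite[III.H.2, III.$\Gamma$.2]{BH}.
\item If the invariants of $G_1$ and $G_2$ are $\simeq$ to superadditive functions, then each invariant of $G_1\ast G_2$ is $\simeq$ to the larger of the corresponding invariants of the factors; see \cite{BC} and \cite[\S2.4]{GR}.
\end{itemize}

\subsection{Right-angled Artin groups}
Let $A$ be a right-angled Artin group. A \emph{letter} is a standard generator or its inverse. A word is \emph{reduced} if it has minimal length for the element it represents. Any word can be turned into any reduced word for the same element by \emph{commutations} of adjacent commuting letters and \emph{cancellations} of adjacent inverse letters. Prefixes, suffixes, and initial and final letters of an element refer to any of its reduced words. The initial letters of an element commute with one another. An element $g$ is \emph{cyclically reduced} if no initial letter is inverse to a final letter, and then $|g^m|=|m|\,|g|$.

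The Cayley graph of $A$ is the $1$-skeleton of a CAT(0) cube complex. Let $d$ be its graph metric, and let $I(x,y)$ be the set of vertices on geodesics from $x$ to $y$. Then $z\in I(x,y)$ if and only if $z^{-1}x$ and $z^{-1}y$ have no common initial letter. Any three vertices have a median. Each vertex has a unique nearest vertex, its \emph{gate}, in any convex subcomplex.

A cyclically reduced $g\neq1$ is a product $g_1\cdots g_r$ of commuting \emph{pure factors}, one for each component of the non-commutation graph on the generators occurring in $g$.

\begin{lemma}\label{raag}
There is a constant $K$ with the following property. If $g=g_1\cdots g_r\neq1$ and $k^{-1}gk$ are cyclically reduced, then
\[
k=g_1^{m_1}\cdots g_r^{m_r}\,y\,h,
\]
where $h$ is a prefix of $g^K$, and the generators occurring in $y$ do not occur in $g$ but commute with all those that do.
\end{lemma}

\begin{proof}
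We use two results of Servatius \cite{Se}; see also \cite{CGW}. First, conjugate cyclically reduced elements are related by commutations and cyclic permutations, so some prefix of a power of $g$ conjugates $g$ to $k^{-1}gk$. Second, the centralizer of $g$ is generated by the roots of the $g_i$, which are prefixes of the $g_i$, and by elements $y$ as in the statement. Hence $k=\prod_i g_i^{m_i}h_i\cdot y$, where $h_i$ is a prefix of a power of $g_i$ and does not have $g_i$ as a prefix.

If $h_i$ contains a letter from one copy of $g_i$, then it contains all the letters in earlier copies that do not commute with that letter or involve the same generator. The non-commutation graph of $g_i$ is connected. So $h_i$ is a prefix of $g_i^K$, where $K$ is the number of generators.
\end{proof}

\subsection{Subdivisions}

\begin{lemma}\label{subdiv}
A finite simplicial $2$-complex $Z$ has subdivisions of arbitrarily small mesh, invariant under all its automorphisms, with these properties.
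\begin{enumerate}
\item The subdivision is flag and has no induced $4$-cycle.
\item Every subcomplex of $Z$ becomes a full subcomplex.
\item If $C$ is a $1$-dimensional subcomplex of $Z$, then the neighbours in $C$ of any vertex outside $C$ are pairwise adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide barycentrically several times, so that $C$ is full, and then apply Dranishnikov's subdivision. This bisects each edge and cuts each triangle into ten, using one new interior vertex for each corner. That vertex is joined to its corner, to the midpoints of the two sides at that corner, and to the other two interior vertices. Property (1) is due to Dranishnikov \cite{Dr}; see also \cite{PS}. Property (2) is clear from the description. For (3), fullness before the last step means that no triangle has two sides in $C$, and no edge outside $C$ has both ends in $C$. So the neighbours in question are at most an old vertex and an adjacent midpoint.
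\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

In both parts, Theorem~\ref{BC} gives $\alpha\leq\beta\leq\alpha\gamma$. In part (1), if $\alpha<2$ then the group is hyperbolic, so $\alpha=\gamma=1$ and hence $\beta=1$. If $\alpha\geq2$, then $\beta\geq\gamma+1$. This follows from Theorem~\ref{ineq} when $\gamma>1$, and from $\beta\geq\alpha$ when $\gamma=1$. None of this uses rationality.

Conversely, $\Z$ has triple $(n,n,n)$. In the other cases, let $f(n)$ be $n^\alpha$ or $2^{n^\alpha}$, as appropriate, and put $\lambda=\beta/\alpha\in[1,\gamma]$. If $\gamma=1$, take $Q_{f,1}$. If $\gamma>1$, take $P_\gamma\ast Q_{f,\lambda}$. By Theorem~\ref{table}, the triple of this free product is
\[
\big(\max\{n^2,f(n)\},\ \max\{n^{\gamma+1},f(n^\lambda)\},\ \max\{n^\gamma,n^\lambda\}\big)\ \simeq\ \big(f(n),f(n^\lambda),n^\gamma\big),
\]
as required. By Kurosh's theorem, it has a finite-index subgroup that is a free product of finitely many subgroups of right-angled Artin groups. Such a free product embeds in a right-angled Artin group. \qed

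\section{A lower bound on the annular Dehn function}\label{secineq}

\begin{proof}[Proof of Theorem~\ref{ineq}]
Let $u$ and $u'$ represent conjugate nontrivial elements, with $|u|+|u'|\leq n$. Let $\Omega$ be an annular diagram for them of area at most $\Ann(n)$, drawn in the sphere, with $u$ on the outer boundary. If its boundary components are within distance $Mr$ of each other in the $1$-skeleton, then $\CL(u,u')\leq n+Mr$. Suppose they are not.

For $0\leq j<r$, let $U_j$ be the union of the closed outer region and the closed faces that have a vertex within distance $jM$ of the outer boundary. This set is connected and misses the inner boundary. The component of its complement that contains the inner hole is therefore an open disc. It is bounded by an edge-loop $\ell_j$ going once around $\Omega$.

Each edge of $\ell_j$ has $U_j$ on one side and a face not in $U_j$ on the other. So $\ell_j$ repeats no edge, and its vertices are at distances in $(jM,(j+1)M]$ from the outer boundary. The loops $\ell_j$ are thus disjoint, and their lengths sum to at most $M\Ann(n)$. One of them is labelled by a word $u_1$ with
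\[
|u_1|\leq M\Ann(n)/r\qquad\text{and}\qquad\CL(u,u_1)\leq|u|+Mr .
\]
Starting from the inner boundary gives a word $u_1'$ with the same bounds relative to $u'$. Conjugating $u$ to $u_1$, then to $u_1'$, and then to $u'$ proves the inequality.

Now suppose $\CL(n)\simeq n^\gamma$ with $\gamma>1$, and take $r=\lceil\CL(n)/8M\rceil$. For large $n$, the inequality gives
\[
\CL(n)/2\leq\CL\big(\lfloor16M^2\Ann(n)/\CL(n)\rfloor\big).
\]
Hence $\Ann(n)/\CL(n)\gg n$.
\end{proof}

\section{Groups from counter machines}\label{construction}

\subsection{Machines and frames}
A \emph{machine} consists of an integer $k\geq1$ and a finite connected directed graph without loops. Its vertices are called \emph{states} and its edges \emph{rules}. Each rule $\chi$ carries two injective affine maps $\iota_\chi,\iota'_\chi:\Z^k\to\Z^k$. A \emph{configuration} is a pair $c=(s,\mathbf x)$, where $s$ is a state and $\mathbf x\in\Z^k$. Its \emph{size} is $\size c=1+|\mathbf x|$, using the Euclidean norm. A rule $\chi$ from $s$ to $s'$ is the partial map
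\[
(s,\iota_\chi\mathbf y)\mapsto(s',\iota'_\chi\mathbf y)\qquad(\mathbf y\in\Z^k).
\]
A \emph{run} is a sequence of configurations, each obtained from the previous one by a rule or the inverse of a rule. Its \emph{total size} is the sum of the sizes of its terms.

\begin{defn}
A \emph{frame} for the machine is a finite $2$-complex $Z$ with the following structure.
\begin{itemize}
\item It is a union of connected $2$-dimensional subcomplexes $Z_s$, one for each state.
\item It contains disjoint circles $C_\chi$, one for each rule. For $s\neq s'$, the intersection $Z_s\cap Z_{s'}$ is the union of the circles of the rules joining $s$ and $s'$.
\item An involution $\rho$ acts on the machine, preserving directions and affine maps and fixing a state $s_\circ$. It acts freely on $Z$, with $\rho Z_s=Z_{\rho s}$ and $\rho C_\chi=C_{\rho\chi}$.
\end{itemize}
\end{defn}

A run is \emph{symmetric} if all its states and rules are fixed by $\rho$.

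Let $f:[1,\infty)\to(0,\infty)$ be such that $f(n)/n^2$ is non-decreasing. In particular, $f$ is superadditive. We write $F(n)$ for any bound of the form $Cf(Cn)$, where $C$ may change from line to line.

\begin{defn}\label{capped}
The frame is \emph{$f$-capped} if every configuration $c$ begins a run $c=c_0,\dots,c_m$, through states $s_0,\dots,s_m$ and by rules $\chi_1,\dots,\chi_m$, such that:
\begin{itemize}
\item $\sum_j\size{c_j}^2\leq F(\size c)$, and $Z_{s_m}$ is simply connected;
\item if $m>0$, then $C_{\chi_1}$ normally generates $\pi_1Z_{s_0}$;
\item for $0<j<m$, the unoriented circles $C_{\chi_j}$ and $C_{\chi_{j+1}}$ are freely homotopic in $Z_{s_j}$.
\end{itemize}
\end{defn}

We triangulate $Z$ as in Lemma~\ref{subdiv}. We take the mesh so small that, in the $1$-skeleton, distinct circles are at distance at least $3$, and so are $v$ and $\rho v$ for every vertex $v$. The vertices of $Z$ are called \emph{colours}.

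\subsection{The group}
Form a graph $Y$ from the $1$-skeleton of $Z$ by adding a vertex for each rule $\chi$ and joining it to the vertices of $C_\chi$. By Lemma~\ref{subdiv} and the disjointness of the circles, $Y$ has no induced $4$-cycle. The \emph{star} $\st(e)$ of a vertex $e$ of $Y$ consists of $e$ and its neighbours. It contains at most one rule.

Let $A$ be the graph product over $Y$ of a group $V_v=\Z^k$ for each colour $v$ and a group $\langle\chi\rangle=\Z$ for each rule. This is a right-angled Artin group. The \emph{type} of a letter is the vertex of $Y$ to which it belongs. Two letters commute exactly when their types are equal or adjacent. The involution $\rho$ permutes the generators of $A$. If a letter $a$ commutes with $\rho(a)$, then $a=\rho(a)$ and it is a rule letter.

Letters act partially on configurations, on the right. A letter $\chi$ acts as that rule. A colour $v$ is \emph{available} at $(s,\mathbf x)$ if $v\in Z_s$, and only then does $V_v$ act. If $v$ lies on no circle, then $\mathbf y\in V_v$ adds $\mathbf y$ to $\mathbf x$. If $v\in C_\chi$, then $\mathbf y$ adds its image under the linear part of $\iota_\chi$ in the source state of $\chi$, and under that of $\iota'_\chi$ in the target state. In either case $V_v$ acts freely, with finitely many orbits, on the configurations at which $v$ is available.

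If letters $a,b$ from distinct commuting generators both apply to $c$, then $cab$ and $cba$ are defined and equal. It follows that commutations and cancellations preserve both the applicability of a word and its effect.

Let $c_\circ=(s_\circ,\mathbf 0)$. Let $X$ be the cube complex spanned by the $x\in A$ whose reduced words apply to $c_\circ$. Put $\kappa(x)=c_\circ x$ and $\size x=\size{\kappa(x)}$, and denote the identity vertex by $o$. For vertices $x,y$ of $X$, every reduced word for $x^{-1}y$ applies to $\kappa(x)$. So $X$ is convex, and hence CAT(0). Define
\[
\Gamma_0=\{x\in X^{(0)}:\kappa(x)=c_\circ\}\leq A\qquad\text{and}\qquad\Gamma=\Gamma_0\rtimes\langle\rho\rangle .
\]
The group $\Gamma$ acts on $X$ by $g\rho^\epsilon\cdot x=g\,\rho^\epsilon(x)$, preserving sizes. The subgroup $\Gamma_0$ acts simply transitively on each fibre of $\kappa$.

\begin{thm}\label{transfer}
Suppose the frame is $f$-capped. Consider the pairs of configurations of size at most $n$ that are joined by a symmetric run. Let $\Sigma(n)$ be least such that each pair is joined by a symmetric run of total size at most $\Sigma(n)$. Define $\Sigma_2(n)$ likewise, using the sum of the squares of the sizes. Then:
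\begin{enumerate}
\item $\Gamma$ is finitely presented and $\Area_\Gamma\lesssim f$;
\item $\CL_{\Gamma_0}(n)\simeq n$;
\item $\CL_\Gamma(n)\simeq n+\Sigma(n)$;
\item if $f(n)=n^2$, then $\Ann_\Gamma(n)\lesssim n^2+\Sigma_2(n)$.
\end{enumerate}
\end{thm}

We prove (1) in Section~\ref{secdehn} and the rest in Section~\ref{secconj}.

\section{The metric and the Dehn function of \texorpdfstring{$\Gamma$}{Gamma}}\label{secdehn}

The group $\Gamma$ acts cocompactly on the part of $X$ where sizes are small. A path whose letters commute with $V_v$ can be pushed into that part along $V_v$. Changing the direction of pushing at a vertex $x$ costs about $\size x$. We first show that this accounting computes distances in $\Gamma$, and then use it to fill loops.

\subsection{Local words}
A set of types is \emph{local} if it lies in the star of a colour. A word or path is local if its set of types is. An element of $A$ is local if its reduced words are. If $v$ is available at $x$, the \emph{region} $R(x,v)$ is the convex subcomplex of $X$ spanned by the vertices $xg$ such that the types of $g$ lie in $\st(v)$. The colour $v$ is available throughout it. Let $|w|_*$ be the number of letters in $w$ whose type is a colour.

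\begin{lemma}\label{sizes}
If $w$ applies to $c$ and involves at most one rule, then $\size{cw}\ll\size c+|w|_*$. If $w$ is also reduced, then $|w|\leq2|w|_*+1$.
\end{lemma}

\begin{proof}
The case where no rule occurs is clear. If $\chi$ occurs, then only its source and target states are visited. Use the rational coordinates $\iota_\chi^{-1}\mathbf x$ in the source and $\iota_\chi'^{-1}\mathbf x$ in the target. In these coordinates $\chi$ acts trivially and the other letters act by bounded translations. The second claim holds because $\chi^{\pm2}$ never applies.
\end{proof}

Two sets of types are \emph{joined} if each member of one is equal or adjacent to each member of the other.

\begin{lemma}\label{joins}\leavevmode
\begin{enumerate}
\item If $S$ and $S'$ are nonempty and joined, then either $S\cup S'\subseteq\st(v)$ for a colour $v\in S\cup S'$, or one of $S,S'$ consists of a single rule.
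\item If two local sets are joined, then their union is local.
\item Every local path in $X$ lies in a region.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $Y$ has no induced $4$-cycle, one of the two sets is a clique. Either that clique contains a colour, which serves as $v$, or it is a single rule.

(2) By (1), we may assume that the sets are $\{\chi\}$ and a nonempty $S'\subseteq\st(v)$. If $v\in C_\chi$, then the union lies in $\st(v)$. Otherwise $S'$ consists of neighbours of $v$ in $C_\chi$. These are pairwise adjacent, so the union lies in the star of any one of them.

(3) Suppose the path starts in state $s$ and its types lie in $\st(v)$. We may assume that the path is nontrivial and that $v\notin Z_s$. Then no rule occurs, and the types are neighbours of $v$ in $Z_s$. They lie on circles, and on a single circle because distinct circles are far apart. So they are pairwise adjacent, and any one of them can replace $v$.
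\end{proof}

Consider a product of local reduced words. A \emph{local move} takes some consecutive factors whose concatenation is local, and rewrites them by commutations and cancellations as a product of one or two reduced words.

\begin{lemma}\label{rewrite}
Let $g_1,\dots,g_K$ be local reduced words.
\begin{enumerate}
\item After $O_K(1)$ local moves, $g_1\cdots g_K$ becomes a reduced word with at most $K$ local factors.
\item Every reduced word representing $g_1\cdots g_K$ is a concatenation of $O_K(1)$ local words.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction, assume that $g_1\cdots g_{K-1}$ is reduced. Its letters that cancel against $g_K$ form a suffix. So, after commutations, $g_i=g_i'h_i$, where the $h_i$ contain the cancelling letters and $h_i$ commutes letter by letter with $g_j'$ for $j>i$. Split each $g_i$ in this way. Move the $h_i$ to the right, using Lemma~\ref{joins}(2). Then replace the local word $h_1\cdots h_{K-1}g_K$ by its reduced form.

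(2) By (1), assume that $g_1\cdots g_K$ is reduced. The given word is then obtained from it by commutations. Label each letter by its type and by the index of its factor. Cut the word just before and just after the first and last occurrences of each label. This leaves $O_K(1)$ subwords. Each is either a single letter, which is local, or has the property that all its labels also occur both before and after it.

Suppose labels $(e,i)$ and $(e',j)$ with $i<j$ occur in a subword of the second kind. Then a letter labelled $(e',j)$ has passed one labelled $(e,i)$, so $e$ and $e'$ are equal or adjacent. The types of the subword thus form a union of pairwise joined local sets. This is local by Lemma~\ref{joins}(2).
\end{proof}

\subsection{A distance formula}
A \emph{chain} is a sequence of vertices $x_0,\dots,x_m$ of $X$ in which each $x_{j-1}^{-1}x_j$ is local. The pairs $(x_{j-1},x_j)$ are its \emph{jumps}. Its \emph{weight} is
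\[
\sum_{j=0}^m\size{x_j}+\sum_{j=1}^m d(x_{j-1},x_j).
\]
Let $D(x,y)$ be the least weight of a chain from $x$ to $y$. This is finite because every edge is local. It is symmetric and $\Gamma$-invariant, and satisfies the triangle inequality.

Cutting a geodesic $\eta$ into local subpaths gives a chain, which we call a \emph{subdivision} of $\eta$. The \emph{greedy} subdivision makes each successive subpath as long as possible. Let $W(\eta)$ be its weight. A local subpath of $\eta$ contains at most two vertices of the greedy subdivision. So, by Lemma~\ref{sizes}, every subdivision of $\eta$ has weight $\gg W(\eta)$.

\begin{lemma}\label{straighten}
Any vertices $x,y$ are joined by a geodesic $\eta$ with $W(\eta)\ll D(x,y)$.
\end{lemma}

\begin{proof}
Take a chain of weight $D(x,y)$, and let $w=g_1\cdots g_m$ be the concatenation of reduced words for its jumps. Repeatedly delete a pair of inverse letters such that all the letters remaining between them commute with them. The surviving letters spell a geodesic $\eta$.

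Let $y_0,\dots,y_l=y$ be the greedy subdivision of $\eta$. For $i<l$, let $b_i$ be the letter of $\eta$ following $y_i$. Let $z_i$ be the vertex just before $b_i$ on the path spelled by $w$. The survivors from any one $g_j$ form a local subpath of $\eta$, so $g_j$ contains at most two of the $b_i$. By Lemma~\ref{sizes}, $\sum_i\size{z_i}\ll D(x,y)$.

Consider the prefix of $w$ before $b_i$. Perform the same deletions in it, except that when a deleted pair encloses $b_i$, commute the first letter of the pair to the end of what remains of the prefix. This shows that $z_i$ is reached from $y_i$ by a word made of the first letters of the pairs enclosing $b_i$. These letters commute with $b_i$, so they involve at most one rule. By Lemma~\ref{sizes}, $\size{y_i}\ll\size{z_i}+e_i$, where $e_i$ is the number of enclosing pairs whose type is a colour.

The survivors enclosed by such a pair form a local subpath of $\eta$, so the pair encloses at most two of the $b_i$. Thus $\sum_i e_i\leq|w|$, and the lemma follows.
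\end{proof}

\begin{lemma}\label{ladder}
Let $\eta$ and $\eta'$ be geodesics with the same endpoints. Let $\eta(t_0),\dots,\eta(t_l)$ be the greedy subdivision of $\eta$. Then each $\eta(t)^{-1}\eta'(t)$ is local, each $\eta'[t_{i-1},t_i]$ is a concatenation of boundedly many local paths, and
\[
\sum_i\Big(\size{\eta'(t_i)}+d\big(\eta(t_i),\eta'(t_i)\big)\Big)\ll W(\eta).
\]
In particular, $W(\eta')\ll W(\eta)$.
\end{lemma}

\begin{proof}
The two words differ by commutations, which match up their letters. Let $a_t$ consist of the letters crossed by $\eta$ but not by $\eta'$ up to time $t$. Define $b_t$ with the roles reversed. Then $|a_t|=|b_t|$, these words commute letter by letter, and $\eta(t)^{-1}\eta'(t)=a_t^{-1}b_t$. By Lemma~\ref{joins}(1), this element is local unless one of $a_t,b_t$ is a power of a rule. In that case both are single letters, and Lemma~\ref{joins}(2) applies.

Each $\eta'[t_{i-1},t_i]$ now represents a product of three local elements. Lemma~\ref{rewrite}(2) gives the second claim.

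Consider a letter whose type is a colour $v$, and which occupies position $j$ in $\eta$ and position $j'>j$ in $\eta'$. It lies in $a_t$ exactly when $j\leq t<j'$. The element $\eta(j-1)^{-1}\eta'(j'-1)$ is a product of letters that pass this one, so its types lie in $\st(v)$. Hence $\eta[j-1,j'-1]$ represents a product of two local elements. By Lemma~\ref{rewrite}(2), the interval $[j,j'-1]$ contains boundedly many $t_i$.

Summing over letters shows that $\sum_i|a_{t_i}|_*\ll t_l\leq W(\eta)$. Both parts of the displayed estimate now follow from Lemma~\ref{sizes}. That lemma also shows that cutting each $\eta'[t_{i-1},t_i]$ into boundedly many local paths gives a subdivision of weight $\ll W(\eta)$.
\end{proof}

\begin{cor}\label{formula}
For every geodesic $\eta$ from $x$ to $y$, we have $D(x,y)\asymp W(\eta)$. If $z\in I(x,y)$, then $\size z\leq D(x,z)\ll D(x,y)$.
\end{cor}

\begin{proof}
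The first claim combines Lemmas~\ref{straighten} and~\ref{ladder}. For the second, truncate the greedy subdivision of a geodesic through $z$, and use Lemma~\ref{sizes}.
\end{proof}

\subsection{Shadows}
Choose $R_0$ so that every orbit of every $V_v$ contains a configuration of size at most $R_0$. Call a vertex $x$ \emph{low} if $\size x\leq R_0$. When $v$ is available at $x$, choose a low vertex $x_v\in xV_v$. Then $d(x,x_v)\ll\size x$.

Since $V_v$ acts freely, two low vertices in the same coset of $V_v$ are within some fixed distance $R_1$. Since $V_v$ commutes with the letters of $\st(v)$, we can enlarge $R_1$ so that $d(x_v,y_v)\leq R_1$ whenever $x,y$ are adjacent in a region of colour $v$. Let $L$ be the graph whose vertices are the low vertices, with an edge between any two that are within distance $R_1$. It is locally finite, and $\Gamma$ acts on it properly and cocompactly. We measure area in $L$ after attaching a $2$-cell to every loop of length at most a sufficiently large constant $R_2$.

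\begin{lemma}\label{quad}
A loop of length $n$ in $L$ whose vertices lie in a single region has area $\ll n^2$.
\end{lemma}

\begin{proof}
Join consecutive vertices by geodesics in the region $R(x,v)$. The region is convex, so the resulting loop can be filled in it by $O(n^2)$ squares. Apply $z\mapsto z_v$ to this filling.
\end{proof}

Suppose $v,v'$ are adjacent colours available at $x$. Choose a path in $L$ from $x_v$ to $x_{v'}$, of length $\ll\size x$, with vertices in $xV_vV_{v'}$. Such a path is obtained by applying $z\mapsto z_v$ to a geodesic and adding an edge at each end. We call it a \emph{turn} at $x$. If $x$ has state $s$, then every edge-path in $Z_s$ gives a sequence of turns at $x$.

If $y\in R(x,v)$, applying $z\mapsto z_v$ to a geodesic from $x$ to $y$ gives a \emph{$v$-shadow} of $(x,y)$. This is a path in $L$ from $x_v$ to $y_v$.

For each vertex $x$, fix an available colour $v(x)$ and put $\bar x=x_{v(x)}$. To form the \emph{shadow} of a jump $(x,y)$, choose $v$ with $y\in R(x,v)$. Then concatenate turns at $x$ from $v(x)$ to $v$, a $v$-shadow, and turns at $y$ from $v$ to $v(y)$. The turns follow shortest paths in the relevant complexes $Z_s$. Reversed jumps are given reversed shadows. Concatenating, a chain of weight $n$ has a shadow of length $\ll n$.

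It follows that $L$ is connected. Conversely, $D$ is bounded on the edges of $L$. So $\Gamma$ is finitely generated and quasi-isometric to $L$, and its word length satisfies
\begin{equation}\label{qi}
1+|g|_\Gamma\asymp D(o,go).
\end{equation}

The \emph{area} of a closed chain is the area of its shadow.

\begin{lemma}\label{turns}
If $x$ has state $s$, then the turns at $x$ around a loop of bounded length in $Z_s$ form a loop of area at most $F(\size x)$.
\end{lemma}

\begin{proof}
The turns around a triangle of $Z_s$, or along an edge and back, lie in one region. They have area $\ll\size x^2$ by Lemma~\ref{quad}. So a homotopy of bounded area in $Z_s$ gives a homotopy of area $\ll\size x^2$ between loops of turns.

Next suppose that $x\chi^{\pm1}$ is a vertex of $X$, and let $vv'$ be an edge of $C_\chi$. Take the turns along $vv'$ at $x$ and at $x\chi^{\pm1}$, together with the $v$-shadow and the $v'$-shadow of the edge between these vertices. They form a loop in $R(x,v)$. Hence the loops of turns around $C_\chi$ at $x$ and at $x\chi^{\pm1}$ are freely homotopic, with area $\ll\size x^2$.

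Now follow the run of Definition~\ref{capped} from $\kappa(x)$. If $m=0$, then $Z_s$ is simply connected and we are done. Otherwise the given loop is homotopic to a product of boundedly many conjugates of $C_{\chi_1}^{\pm1}$. Carry each of them along the run, alternating the two kinds of homotopy, and contract it in the final state. The total area is $\ll\sum_j\size{c_j}^2$.
\end{proof}

\begin{lemma}\label{oneregion}
A closed chain of weight $n$ that lies in a single region has area at most $F(n)$.
\end{lemma}

\begin{proof}
We first show that a jump $(x,y)$ of weight $n'$ can be recoloured from $v$ to $v'$ at cost $F(n')$, whenever $y\in R(x,v)\cap R(x,v')$.

Suppose $v$ and $v'$ are equal or adjacent. The $v$-shadow, the $v'$-shadow and the turns between $v$ and $v'$ at $x$ and $y$ form a loop in $R(x,v)$. Lemma~\ref{quad} fills this loop, and Lemma~\ref{turns} deals with the remaining turns.

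Otherwise the types of $x^{-1}y$ lie in $\st(v)\cap\st(v')$, which is a clique. If one of these types is a colour, recolour through that colour. If the only type is a rule $\chi$, recolour along $C_\chi$. If $x=y$, then Lemma~\ref{turns} suffices.

Now let the chain lie in $R(x,v)$. Recolour every jump with $v$, and use Lemma~\ref{turns} to remove the turns at each vertex. By superadditivity, this costs at most $F(n)$. What remains is a loop of length $\ll n$ in $R(x,v)$, and Lemma~\ref{quad} applies.
\end{proof}

\begin{lemma}\label{bigons}
Each of the following closed chains has area at most $F(n)$:
\begin{enumerate}
\item one of weight $n$ with a bounded number of jumps;
\item one formed by subdivisions, of weight at most $n$, of two geodesics with the same endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{rewrite}(1), boundedly many local moves reduce the chain to a point. The moves do not increase word length, so by Lemma~\ref{sizes} all the intermediate chains have weight $\ll n$. Each move costs at most $F(n)$, by Lemmas~\ref{joins}(3) and~\ref{oneregion}.

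(2) Two subdivisions of the same geodesic have a common refinement of weight at most $2n$. Apply Lemma~\ref{oneregion} to each of their jumps. This shows that they can be exchanged at cost $F(n)$. We may therefore use the subdivisions of $\eta$ and $\eta'$ from Lemma~\ref{ladder}. The jumps $(\eta(t_i),\eta'(t_i))$ cut the bigon into closed chains, each with boundedly many jumps, whose weights sum to $O(n)$. Apply (1) and superadditivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}(1)]
For each pair of vertices $x,y$, let $[x,y]$ be the greedy subdivision of a geodesic joining them. It has weight $\ll D(x,y)$.

Suppose $D$ is at most $n$ on each pair from $x,y,z$, and let $m$ be their median. By Corollary~\ref{formula} and Lemma~\ref{bigons}(2), each side of the triangle $[x,y][y,z][z,x]$ can be replaced by two of the chains $[m,x]^{\pm1}$, $[m,y]^{\pm1}$, $[m,z]^{\pm1}$ at cost $F(n)$. These chains cancel in pairs. So the triangle has area at most $F(n)$.

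Now take a loop $z_0,\dots,z_n$ in $L$. By repeating vertices, we may assume that $n$ is a power of $2$. We have $D(z_i,z_j)\ll1+|i-j|$. Subdivide the loop dyadically, using the shadows of the chains $[z_i,z_j]$. At level $l$ there are $2^l$ triangles, each of area at most $F(n/2^l)$. After the last level there remain $n$ loops of bounded length, and these bound $2$-cells if $R_2$ is large enough. Since $f(n)/n^2$ is non-decreasing, the total area is at most
\[
n+\sum_l2^l\cdot Cf(Cn/2^l)\ \leq\ n+\sum_l2^{-l}\,Cf(Cn).
\]
The claim follows because $\Gamma$ is quasi-isometric to $L$.
\end{proof}

\section{Conjugacy in \texorpdfstring{$\Gamma$}{Gamma}}\label{secconj}

\begin{lemma}\label{axis}
Let $u\in\Gamma_0\rho^\epsilon$, where $\epsilon\in\{0,1\}$, and suppose $|u|_\Gamma\leq n$. There is a vertex $p$ with $D(o,p)\ll n$ and $D(p,up)\ll n$ such that either $up=p$, or $p^{-1}\cdot(u^{1+\epsilon}p)$ is a nontrivial cyclically reduced element of $A$.
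\end{lemma}

\begin{proof}
Write $uo$ as a reduced product $p\,g_0\,\rho^\epsilon(p)^{-1}$ with $g_0$ as short as possible. Then $p$ and $up=pg_0$ lie on a geodesic from $o$ to $uo$. Corollary~\ref{formula} and \eqref{qi} give the bounds.

By minimality, $g_0$ has no initial letter $a$ such that $\rho^\epsilon(a)^{-1}$ is final. This completes the proof if $\epsilon=0$ or $g_0=1$. Otherwise it shows that $g=g_0\rho(g_0)$ and $\rho(g_0)g_0$ are reduced. We have $u^2p=pg$.

An initial letter $a$ of $g$ is initial in $g_0$. Indeed, if it comes from $\rho(g_0)$, then it commutes with the letter $\rho(a)$ of $g_0$. So $a=\rho(a)$, and $a$ is initial in $g_0$ after all. Similarly, a final letter of $g$ is final in $\rho(g_0)$. Since $\rho(g_0)g_0$ is reduced, $g$ is cyclically reduced.
\end{proof}

Thus every nontrivial element of $\Gamma$ either has infinite order or is an involution in $\Gamma_0\rho$ that fixes a vertex.

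\begin{prop}\label{infinite}
Suppose $u,u'\in\Gamma$ have infinite order and length at most $n$. If they are conjugate by an element of $\Gamma_0$, then they are conjugate by an element of $\Gamma_0$ of length $\ll n$.
\end{prop}

\begin{proof}
Let $u=wu'w^{-1}$ with $w\in\Gamma_0$, and suppose $u\in\Gamma_0\rho^\epsilon$. Let $p,p'$ be the vertices given by Lemma~\ref{axis}. Put $U=u^{1+\epsilon}$, $q=wp'$ and $k=p^{-1}q$. Then $g=p^{-1}Up$ and $g'=k^{-1}gk$ are cyclically reduced, and $|g|\ll n$. Write
\[
k=g_1^{m_1}\cdots g_r^{m_r}yh
\]
as in Lemma~\ref{raag}. All powers of $g$ apply to $\kappa(p)$, so no $g_i$ is a power of a rule. Apply Lemma~\ref{joins}(1) to the types of $g_1$ and those of $g_2\cdots g_ry$. There are two cases.

\emph{Case: $r=1$, and $y$ is trivial or a power of a rule.} The element $w_1=U^{-m_1}w$ also conjugates $u'$ to $u$, and $w_1p'=phy$. Since $ph\in I(p,U^Kp)$, Corollary~\ref{formula} gives $D(p,ph)\ll n$. Also $|y|\leq1$, so $D(p,w_1p')\ll n$. Hence $D(o,w_1o)\ll n$, as required.

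\emph{Case: all the types of $g$ and $y$ lie in $\st(v)$, where $v$ is a colour among them.} In this case $\epsilon=0$. For otherwise the types of $g$ would form a $\rho$-invariant set containing a colour, whereas no colour $v'$ has both $v'$ and $\rho v'$ in $\st(v)$.

Let $k_1=g_1^{m_1}\cdots g_r^{m_r}y$. Since $h$ is a suffix of $g'^K$, the vertex $pk_1=qh^{-1}$ lies in $X$. It has size $\ll n$ by Lemma~\ref{sizes}. The colour $v$ occurs in $g$ or in $y$, so it is available throughout the paths spelled from $p$ by $g$ and $k_1$.

Regard $k_1$ as a product of \emph{blocks}, each of which is some $g_i^{\pm1}$ or a letter of $y$. Every block commutes with $g$ and with $V_v$. Suppose two partial products take $\kappa(p)$ into the same $V_v$-orbit. Then the blocks between them can be deleted, leaving an applicable word that ends in the same $V_v$-orbit as before. There are only boundedly many orbits. So there are a product $k_2$ of boundedly many blocks and an element $t\in V_v$ with
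\[
\kappa(pk_2t)=\kappa(pk_1).
\]
We have $|k_2|\ll n$, and therefore $|t|\ll\size{pk_2}+\size{pk_1}\ll n$.

The vertex $q_1=pk_2th$ satisfies $\kappa(q_1)=\kappa(q)=\kappa(p')$, so $w_1=q_1p'^{-1}$ lies in $\Gamma_0$. It conjugates $u'$ to $u$, because $k_2t$ commutes with $g$. Finally, $(p,q_1)$ is a single jump of weight $\ll n$. Hence $D(o,w_1o)\ll n$.
\end{proof}

\begin{lemma}\label{fixed}
If an involution $u\in\Gamma$ fixes a vertex $p$, then its fixed vertices are those reached from $p$ by symmetric runs. For such a vertex $q$, the total size of the run spelled by the reduced word for $p^{-1}q$ is $\asymp D(p,q)$.
\end{lemma}

\begin{proof}
We have $uq=p\,\rho(p^{-1}q)$. So $q$ is fixed exactly when $\rho$ fixes $p^{-1}q$. In that case $\rho$ permutes the initial letters of $p^{-1}q$. These commute, so each is a $\rho$-fixed rule letter. The first claim follows by induction on length. Nontrivial local subpaths of this geodesic are single edges, so Corollary~\ref{formula} gives the second.
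\end{proof}

Every configuration $c$ is $\kappa(p)$ for some $p$ with $D(o,p)\ll\size c$. To see this, follow a fixed path to the state of $c$, and then apply an element of $V_v$ for a colour $v$ that lies on no circle. If $\rho$ fixes $c$, then $p\rho p^{-1}$ is an involution in $\Gamma$ that fixes $p$. It has length $\ll\size c$.

\begin{proof}[Proof of Theorem~\ref{transfer}(2)--(4)]
The group $\Gamma_0$ is torsion-free, so (2) follows from Proposition~\ref{infinite}.

Let $u,u'$ be conjugate in $\Gamma$ and of length at most $n$. If they have infinite order, then after possibly replacing $u'$ by $\rho u'\rho$, Proposition~\ref{infinite} gives $\CL(u,u')\ll n$. When $f(n)=n^2$, it follows that $\Ann(u,u')\ll n^2$.

Suppose they are involutions, fixing vertices $p,p'$ with $D(o,p),D(o,p')\ll n$. After multiplying a conjugator by $u$ if necessary, we may assume that it lies in $\Gamma_0$. An element $w\in\Gamma_0$ satisfies $wu'w^{-1}=u$ if and only if $u$ fixes $wp'$. By Lemma~\ref{fixed}, such elements correspond to the symmetric runs without backtracking from $\kappa(p)$ to $\kappa(p')$. By the same lemma and \eqref{qi}, $|w|_\Gamma+n$ is comparable to $n$ plus the total size of the run. Together with the preceding remark on realizing configurations, this proves (3).

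For (4), let $p=p_0,\dots,p_m=wp'$ be the vertices along such a run. Choose $w_j\in\Gamma$ with $D(w_jo,p_j)\ll\size{p_j}$. The elements $u_j=w_j^{-1}uw_j$ and $w_j^{-1}w_{j+1}$ have length $\ll\size{p_j}$. By (1), shortest words for $u_j$ and $u_{j+1}$ bound an annular diagram of area $\ll\size{p_j}^2$. Similarly, $u$ and $u_0$ bound one of area $\ll n^2$, as do $u_m$ and $u'$. Stack these diagrams.
\end{proof}

\section{The groups \texorpdfstring{$P_\gamma$ and $Q_{f,\lambda}$}{P and Q}}\label{examples}

\subsection{Clocks}
From now on the counters are Gaussian integers, with $\Z[i]$ identified with $\Z^2$. Put
\[
\mu=2+i\qquad\text{and}\qquad\omega=\bar\mu/\mu .
\]
Multiplying by $\omega$ removes a factor of the prime $\mu$ without changing the absolute value. (Rotations of this kind also underlie the groups of \cite{LM}.) The ring $\Z[i]/(\mu^e)$ is cyclic of order $5^e$, generated by $1$.

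A partial map on configurations that is given by injective affine formulas in finitely many cases, distinguished by congruences, is a union of finitely many rules with disjoint domains. We call it a \emph{program} if it is injective. Whether a program or its inverse is defined is again a congruence condition. Let $T(c)$ be the number of times a program can be applied to $c$.

When we regard such maps as machines, we discard the states not connected to the state where we start. We also replace each rule from a state to itself by two rules,
\[
(s,\iota\mathbf y)\mapsto(s',\mathbf y)\mapsto(s,\iota'\mathbf y),
\]
where $s'$ is a new state. This merely subdivides runs, and changes no estimate.

For $b\geq1$, let $\sigma_b$ be the one-counter program $z\mapsto\omega^bz$, defined when $\mu^b\mid z$ and $2\nmid z$. It preserves $|z|$ and satisfies
\begin{equation}\label{logclock}
5^{bT(z)/2}\leq1+|z|\qquad\text{and}\qquad T(\mu^m)=\lfloor m/b\rfloor .
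\end{equation}

\begin{lemma}\label{clock}
For every rational $\theta>0$ there is a program $\tau_\theta$ with these properties.
\begin{enumerate}
\item Its orbits are finite paths. The orbit of $c$ has $O(\size c^\theta)$ elements, all of size $\asymp\size c$.
\item There are a state $s_1$ and a nonzero vector $\mathbf e$ with entries in $\{0,1\}$ such that $T(s_1,\mu^m\mathbf e)\gg|\mu^m|^\theta$ for all $m\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
First suppose $\theta=2a/b\leq1$. Use two states $\downarrow$ and $\uparrow$, and two counters $y$ and $z$. When $2\nmid z$, set
\[
\begin{array}{ll}
(\downarrow,y,z)\mapsto(\downarrow,\omega^ay,\omega^bz)&\text{if }\mu^a\mid y\text{ and }\mu^b\mid z,\\
(\downarrow,y,z)\mapsto(\uparrow,y,z)&\text{if }\mu^a\nmid y,\\
(\uparrow,y,z)\mapsto(\uparrow,\omega^{-a}y,\omega^{-b}z)&\text{if }\bar\mu^a\mid y\text{ and }\bar\mu^b\mid z,\\
(\uparrow,y,z)\mapsto(\downarrow,y+1,z)&\text{if }\bar\mu^b\nmid z.
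\end{array}
\]
The four domains are disjoint, and so are the four ranges.

Along an orbit, $z$ takes values among $z_0,\omega^bz_0,\dots,\omega^{bl}z_0$, where $\bar\mu^b\nmid z_0$ and $l$ is greatest such that $\mu^{bl}\mid z_0$. Note that $5^{al}\leq|z|^\theta$. Within $2l+2$ steps, any configuration either halts or reaches one of the form $(\downarrow,y,z_0)$.

From there the program halts after $l$ steps if $\mu^{a(l+1)}\mid y$. Otherwise it reaches $(\downarrow,y+1,z_0)$ in $2j+2$ steps, where $j\leq l$ is greatest such that $\mu^{aj}\mid y$. Among the numbers $y,y+1,y+2,\dots$, multiples of $\mu^{aj}$ recur with period $5^{aj}$. So the program halts within $O(5^{al})=O(|z|^\theta)$ steps.

Throughout, $|z|$ is constant, and $|y|$ changes in total by $O(|z|^\theta)=O(|z|)$. This proves (1). Starting from $(\uparrow,0,\mu^m)$, the counter $y$ climbs to $5^{a(l+1)}\geq|\mu^m|^\theta$, where $l=\lfloor m/b\rfloor$. This proves (2).

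It remains to show that exponents can be added. Given programs $\tau$ and $\tau'$, define a program on triples $(\pm,c,c')$ by
\[
\begin{array}{lll}
(+,c,c')\mapsto(+,\tau c,c')&\text{if defined,}&\text{and otherwise }(-,c,c');\\
(-,c,c')\mapsto(-,\tau^{-1}c,c')&\text{if defined,}&\text{and otherwise }(+,c,\tau'c')\text{ if defined.}
\end{array}
\]
This is injective. Its orbits are the sets $\{\pm\}\times O\times O'$, where $O$ and $O'$ are orbits of $\tau$ and $\tau'$. Also $T(+,c,c')\geq T(c)T(c')$. So if $\tau$ and $\tau'$ satisfy (1) and (2) for $\theta$ and $\theta'$, then the new program satisfies them for $\theta+\theta'$.
\end{proof}

\subsection{The groups \texorpdfstring{$P_\gamma$}{P}}
We build frames from a \emph{core} for each state and a cylinder $S^1\times[-1,1]$ for each rule $\chi$. The two ends of the cylinder are glued to designated circles in the cores of the source and target. The circle $C_\chi$ is $S^1\times\{0\}$, and $Z_s$ consists of the core of $s$ and the half-cylinders attached to it. When $\rho$ fixes $\chi$, it acts on the cylinder by a half-turn.

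Take the machine $\tau_{\gamma-1}$, with $\rho$ fixing every state and rule. Let every core be a $2$-sphere on which $\rho$ acts antipodally, with its equator as the designated circle. Let $P_\gamma$ be the resulting group $\Gamma$.

\begin{prop}\label{Pprop}
The triple of $P_\gamma$ is $(n^2,n^{\gamma+1},n^\gamma)$.
\end{prop}

\begin{proof}
Each $Z_s$ is simply connected, so the frame is $n^2$-capped. Lemma~\ref{clock} gives $\Sigma(n)\simeq n^\gamma$ and $\Sigma_2(n)\ll n^{\gamma+1}$. By Theorem~\ref{transfer},
\[
\CL(n)\simeq n^\gamma,\qquad\Area(n)\lesssim n^2,\qquad\Ann(n)\lesssim n^{\gamma+1}.
\]
Since $\gamma>1$, the group is not hyperbolic, so $\Area(n)\simeq n^2$. Theorem~\ref{ineq} gives the lower bound on $\Ann$.
\end{proof}

\subsection{The groups \texorpdfstring{$Q_{f,\lambda}$}{Q}}
Suppose first that $\lambda>1$, and write $\lambda=1+a'/b'$ with $a',b'$ positive integers. We choose a program $\tau$ and an integer $a\geq1$ as follows.
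\begin{itemize}
\item If $f(n)=n^2$, let $\tau$ be the nowhere-defined program with one state and one counter, and let $a=1$.
\item If $f(n)=n^\alpha$ with $\alpha>2$, write $\alpha/2=1+a/b$ and let $\tau=\sigma_b$.
\item If $f(n)=2^{n^\alpha}$, let $\tau=\tau_\alpha$ and $a=1$. We replace $f$ by the equivalent function $n^22^{n^\alpha}$, so that $f(n)/n^2$ is non-decreasing.
\end{itemize}
In the first two cases, let $s_1$ be the only state and let $\mathbf e=1$. By \eqref{logclock} and Lemma~\ref{clock}, there is $\delta>0$ such that, in all cases,
\begin{equation}\label{cost}
\size c^2\,5^{aT(c)}\leq F(\size c)\qquad\text{and}\qquad 5^m\,5^{aT(s_1,\mu^m\mathbf e)}\geq\delta f(\delta|\mu^m|)
\end{equation}
for all configurations $c$ of $\tau$ and all large $m$.

The machine has counters $(\zeta,\mathbf z,t)$, where $\mathbf z$ denotes the counters of $\tau$. It has states $\No$, $\So$ and $*$, which are fixed by $\rho$. For each state $s$ of $\tau$ it also has states $s^\pm$ and $\hat s^\pm$, whose signs are exchanged by $\rho$. Its rules are the following.
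\begin{enumerate}
\item[(R1)] For $B\in\{\No,\So\}$, send $(B,\zeta,\mathbf z,t)$ to $(B,\sigma_{b'}\zeta,\mu^{a'}\mathbf z,\mu^{a'}t)$ if $\sigma_{b'}\zeta$ is defined, and otherwise to $(*,\zeta,\mathbf z,t)$.
\item[(R2)] For each sign, send $(*,\zeta,\mathbf z,t)$ to $(s_1^\pm,\zeta,\mathbf z,\mu t+1)$.
\item[(R3)] Send $(s^\pm,\zeta,\mathbf z,t)$ to $(s'^\pm,\zeta,\mathbf z',\mu^at)$ if $\tau(s,\mathbf z)=(s',\mathbf z')$. Send it to $(\hat s^\pm,\zeta,\mathbf z,t)$ if $\tau(s,\mathbf z)$ is undefined.
\end{enumerate}
The rules fixed by $\rho$ are those in (R1).

The cores of $\No$ and $\So$ are spheres, as before. The core of $s^\pm$ is a circle, and that of $\hat s^\pm$ is a disc with its boundary designated. A state introduced to subdivide a rule from a state to itself gets the same kind of core as that state.

For the core of $*$, take a cylinder and remove two disjoint open discs from its interior that are exchanged by the half-turn. Glue its two ends to the equators of two spheres. Rules from $\No$ attach to one equator and rules from $\So$ to the other. The two rules (R2) attach to the boundaries of the two holes. Let $Q_{f,\lambda}$ be the resulting group $\Gamma$, for a triangulation as fine as is specified below.

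\begin{lemma}\label{Qupper}
The group $Q_{f,\lambda}$ satisfies $\Area\lesssim f$ and $\CL(n)\simeq n^\lambda$.
\end{lemma}

\begin{proof}
If the core of a state is a sphere or a disc, then its complex $Z_s$ is simply connected. If the core is a circle, then all the circles $C_\chi$ in $Z_s$ are freely homotopic to the core and generate $\pi_1Z_s$. The group $\pi_1Z_*$ is cyclic, generated by the boundary of either hole.

Start from any configuration in state $*$ or in a state whose core is a circle, and apply (R2) and (R3) until a state $\hat s^\pm$ is reached. Along this run $|t|$ grows geometrically, while the size of the other counters changes by a bounded factor. By \eqref{cost}, the run satisfies Definition~\ref{capped}. So the frame is $f$-capped.

From a $\rho$-fixed configuration of size at most $n$, the rules (R1) lead to a unique configuration in state $*$. By \eqref{logclock}, this run has total size $\ll n\cdot n^{a'/b'}=n^\lambda$. Two configurations joined by a symmetric run lead to the same one. Hence $\Sigma(n)\ll n^\lambda$.

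For the reverse bound, let $n=|\mu|^{b'm}$ and $m'=(a'+b')m$. The configurations
\begin{equation}\label{inputs}
c_B=(B,\mu^{b'm},\mu^{b'm}\mathbf e,\mu^{b'm}),\qquad B\in\{\No,\So\},
\end{equation}
have size $\asymp n$. Both lead to $c_*=(*,\bar\mu^{b'm},\mu^{m'}\mathbf e,\mu^{m'})$, which has size $\asymp n^\lambda$. Every symmetric run between them passes through $c_*$. Now apply Theorem~\ref{transfer}.
\end{proof}

It remains to show that an annulus between the involutions over $c_\No$ and $c_\So$ must be large. The idea is that it has to cover one of the two holes, and doing so forces it to follow (R3) to the end.

Let $r$ be the half-turn of $S^2$ about its poles. Let $\Delta^+$ and $\Delta^-=r\Delta^+$ be disjoint closed discs that avoid the poles. Let $\hat Z$ be the flag complex spanned in $Y$ by the colours and the $\rho$-fixed rules. This is $Z$ with the circles of those rules coned off. Define a map $\Phi:\hat Z\to S^2$, with $\Phi\rho=r\Phi$, as follows.
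\begin{itemize}
\item The spheres, cylinders and cones associated with $\No$ go to the north pole, and those associated with $\So$ go to the south pole. This includes the two spheres in the core of $*$.
\item The holed cylinder in the core of $*$ maps onto the closure of $S^2\smallsetminus(\Delta^+\cup\Delta^-)$ by collapsing each end to a pole.
\item The circle cores and cylinders of sign $\pm$ project to $\partial\Delta^\pm$.
\item The disc cores of sign $\pm$ map homeomorphically onto $\Delta^\pm$.
\end{itemize}
Fix an embedded square $\square\cong[0,1]^2$ in the interior of $\Delta^+$. We require the triangulation to be so fine that every simplex meeting $\Phi^{-1}(\square)$ lies in the interior of a disc core, and simplices meeting the preimages of opposite sides of $\square$ are disjoint.

\begin{prop}\label{lower}
The group $Q_{f,\lambda}$ satisfies $\Ann(n)\gtrsim f(n^\lambda)$.
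\end{prop}

\begin{proof}
Let $n=|\mu|^{b'm}$ be large. Take involutions $u,u'$ of length $\ll n$ that fix vertices $p,p'$ over the configurations $c_\No,c_\So$ of \eqref{inputs}, with $D(o,p),D(o,p')\ll n$. Represent them by shortest words. They are conjugate. Suppose $uw=wu'$, and that $uwu'^{-1}w^{-1}$ has a van Kampen diagram with $N$ faces. We bound $N$ from below.

The vertex $q=wp'$ is fixed by $u$ and lies over $c_\So$. The configurations reached from $c_\No$ by symmetric runs form a path. By Lemma~\ref{fixed}, the geodesic from $p$ to $q$ follows this path, and so passes through a vertex $p_*$ over $c_*$. Let $\chi_\No$ and $\chi_\So$ be the rules that lead into $c_*$.

Let $J$ be the path through $p_*$ obtained by applying (R2), with both signs, and then (R3) as far as possible. It is convex and $u$-invariant. Let $p_+$ be its endpoint of sign $+$. Every vertex of $J$ has size $\gg n^\lambda$. By \eqref{cost}, for some $\delta_1>0$,
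\begin{equation}\label{pplus}
\size{p_+}^2\geq\delta_1f(\delta_1n^\lambda).
\end{equation}
Note that $\tau$ is injective, and that $\mu\nmid t$ just after (R2), whereas $\mu\mid t$ after each step of $\tau$. It follows that the only edges that are labelled by rules and leave $J$ are the edges $\chi_\No^{-1}$ and $\chi_\So^{-1}$ at $p_*$.

\emph{A map to the sphere.} For a vertex $x\notin J$ with gate $j\in J$, let $\Lambda(x)$ be the set of types of the initial letters of $j^{-1}x$. This is a simplex of $\hat Z$. Equivalently, it is the set of types of the hyperplanes that separate $x$ from $J$ and are dual to an edge leaving $J$. So every cube disjoint from $J$ has a vertex $x$, any one farthest from $J$, such that $\Lambda(x)$ contains $\Lambda(x')$ for all its vertices $x'$.

Let $X'$ be the union of the cubes disjoint from $J$. Send each vertex $x$ to the barycentre of $\Lambda(x)$, extend multilinearly over cubes, and compose with $\Phi$. This gives a continuous map $X'\to S^2$.

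Let $\mathcal K$ be the Cayley $2$-complex of $\Gamma$, with an invariant piecewise Euclidean metric. Since $X$ is contractible, there is an equivariant map $\mathcal K\to X$ that sends $1$ to $o$ and sends edges to edge-paths. Sizes are bounded on the cubes meeting its image, so the image lies in $X'$ when $n$ is large. Composing, we obtain a map
\[
\Theta:\mathcal K\to S^2\qquad\text{with}\qquad\Theta u=r\Theta .
\]

\emph{The annulus has odd degree.} Since $u^2=1$, the van Kampen diagram and its $u$-translate fit together to give a map
\[
\psi:S^1\times[0,1]\to\mathcal K\qquad\text{with}\qquad\psi(-z,t)=u\psi(z,t).
\]
Its image lies in the union of $2N$ faces and finitely many edges. Its boundary loops are the loop labelled $u^2$ at $1$ and the loop labelled $u'^2$ at $w$.

Every vertex $x$ on the image in $X$ of the first loop has $D(p,x)\ll n$. Since $\size{p_*}\asymp n^\lambda$ and $\lambda>1$, Corollary~\ref{formula} shows that $p_*\notin I(p,x)$ for large $n$. The only initial letter of $p_*^{-1}p$ is $\chi_\No^{-1}$, so this letter is also initial in $p_*^{-1}x$. Therefore the gate of $x$ is $p_*$, and $\Lambda(x)$ lies in the cone on $C_{\chi_\No}$. So $\Theta$ sends the first loop to the north pole. The same argument, with $q$ in place of $p$, shows that it sends the second to the south pole.

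Thus $\Psi=\Theta\psi$ induces a map $S^2\to S^2$ that commutes with the half-turn and fixes the poles. Such a map has odd degree. Indeed, after an equivariant homotopy it is the identity on two opposite meridians. On the two hemispheres they bound, it then differs from the identity by spheres of the same degree $e$. So its degree is $1+2e$.

\emph{Opposite sides of the square are far apart.} Suppose $\Theta$ sends $z,z'\in\mathcal K$ to opposite sides of $\square$. Take cubes containing their images in $X$, and let $x,x'$ be vertices of these cubes farthest from $J$. By the choice of triangulation, $\Lambda(x)$ and $\Lambda(x')$ are disjoint and lie in the interiors of disc cores of sign $+$. The only vertex of $J$ at which such colours are available is $p_+$, so this is the gate of both $x$ and $x'$.

Hence $p_+\in I(x,x')$. By Corollary~\ref{formula} and \eqref{qi},
\[
\size{p_+}\ll D(x,x')\ll1+d_{\mathcal K}(z,z').
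\]
So the preimages under $\Theta$ of opposite sides of $\square$ are at distance at least $\ell$, where $\ell\asymp\size{p_+}$.

\emph{The area bound.} We finish as in the proof of Besicovitch's inequality. Let $E_1$ and $E_2$ be the preimages under $\Theta$ of the sides $\{0\}\times[0,1]$ and $[0,1]\times\{0\}$. Define $h:\mathcal K\to\square$ by
\[
h(z)=\big(\min\{1,d_{\mathcal K}(z,E_1)/\ell\},\ \min\{1,d_{\mathcal K}(z,E_2)/\ell\}\big).
\]
Whenever $\Psi$ sends a point into a side of $\square$, the map $h\psi$ sends it into the same side. So, on $\Psi^{-1}(\square)$, the straight-line homotopy from $\Psi$ to $h\psi$ keeps $\Psi^{-1}(\partial\square)$ inside $\partial\square$. The two induced maps $S^2\to\square/\partial\square$ therefore have the same odd degree. In particular, the image of $h\psi$ contains the interior of $\square$.

The coordinates of $h$ are $1/\ell$-Lipschitz. So each face of $\mathcal K$ has image of area $\ll\ell^{-2}$, and each edge has image of area zero. Hence $N\gg\ell^2$.

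By \eqref{pplus}, $\Ann(u,u')\gg f(\delta_1n^\lambda)$. The values of $n$ form a geometric progression, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{table}]
Proposition~\ref{Pprop} gives the first row. For $\lambda>1$, Proposition~\ref{lower}, Theorem~\ref{BC} and Lemma~\ref{Qupper} show that, in $Q_{f,\lambda}$,
\[
f(n^\lambda)\ \lesssim\ \Ann(n)\ \lesssim\ \Area(Cn^\lambda)\ \lesssim\ f(n^\lambda)
\]
for some $C$. So $\Ann(n)\simeq f(n^\lambda)$ and $\Area\simeq f$. Lemma~\ref{Qupper} also gives $\CL(n)\simeq n^\lambda$.

In each of these groups, the index-two subgroup $\Gamma_0$ lies in $A$. It has linear conjugator length by Theorem~\ref{transfer}(2).

Finally, let $Q_{f,1}$ be the subgroup $\Gamma_0$ of $Q_{f,2}$. It has Dehn function $\simeq f$ and linear conjugator length. By Theorem~\ref{BC}, its annular Dehn function is also $\simeq f$.
\end{proof}

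\end{document}
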